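\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{{\sf E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gl}{\lambda}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Po}{\operatorname{Po}}

\title{The probability that Mantel's Theorem holds in a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t(G)$ and $b(G)$ be the largest sizes of a triangle-free and of a bipartite subgraph of $G=G_{n,p}$, and let $\gl=\frac14n^2pe^{-np^2/2}$. The property that all maximum triangle-free subgraphs are bipartite is known to have a sharp threshold at $np^2=3\log n$. We find the asymptotics of the logarithm of its probability throughout the range $n^{-1/2}\ll p\le n^{-1/2+c}$, for a constant $c>0$. The probability is
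\[
\exp\big[-(1+o(1))\min\{\gl np^2/2,\ \gl+n\log(1/p)\}\big].
\]
In the same range $\Pr(t(G)=b(G))=e^{-(1+o(1))\gl}$, and $t(G)-b(G)$ is within Wasserstein distance $o(\gl)$ of a Poisson variable with mean $\gl$.
\end{abstract}

\section{Introduction}

Let $t(G)$ be the largest number of edges in a triangle-free subgraph of a graph $G$, and $b(G)$ the largest number in a bipartite subgraph. By Mantel's Theorem the two agree for complete graphs. For $G=G_{n,p}$ we study the gap $t(G)-b(G)$ and the probabilities
\[
f_1=\Pr(t(G)=b(G)),\qquad
f_2=\Pr(\text{every maximum triangle-free subgraph of $G$ is bipartite}).
\]
Note that $f_2\le f_1$.

The subject began with Babai, Simonovits and Spencer \cite{BSS}, who treated $p\ge1/2$. Brightwell, Panagiotou and Steger \cite{BPS} reached $p\ge n^{-1/250}$. DeMarco and Kahn \cite{DK} then proved that $f_2\to1$ when $np^2>C\log n$, which is the right order. The constant is now known: for fixed $\eps>0$, Hoshen and Samotij \cite{HS} showed that $f_2\to1$ if $np^2\ge(3+\eps)\log n$, and Hoshen, Samotij and Zhukovskii \cite{HSZ} that $f_2\to0$ if $np^2\le(3-\eps)\log n$ and $np\to\infty$. (These two papers cover all nonbipartite, edge-critical, strictly 2-balanced graphs. See also \cite{DK2} for cliques and \cite{Hoshen} for the Fano plane.)

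These theorems locate the threshold, but they do not determine how unlikely the conclusion is below it, or by how much it fails. We answer both questions for every $p\gg n^{-1/2}$ below the threshold, with formulas that remain valid well above it. Set
\[
\gl=\tfrac14n^2p\,e^{-np^2/2}.
\]
For a fixed bisection, this is asymptotically the expected number of edges inside the parts whose ends have no common neighbor in the other part.

\begin{thm}\label{main}
There is a $c>0$ such that if $np^2\to\infty$ and $p\le n^{-1/2+c}$, then
\[
-\log f_1\sim\gl\qquad\text{and}\qquad
-\log f_2\sim\min\{\gl np^2/2,\ \gl+n\log(1/p)\}.
\]
\end{thm}

Here $\gl$ may be as large as $n^{3/2-o(1)}$. It may also tend to zero, and then the first formula says $1-f_1\sim\gl$. The minimum in the second formula changes branch at $\gl\sim n$, where $np^2\sim\log n$. For smaller $p$, the cheapest way to exclude nonbipartite ties is to have two vertices of degree about $n/2$.

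For the gap we use the Wasserstein distance $d_W(X,Y)$, the minimum of $\E|X-Y|$ over couplings of $X$ and $Y$.

\begin{thm}\label{gap}
Under the same hypotheses,
\[
d_W\big(t(G)-b(G),\Po(\gl)\big)=O(\gamma\gl),
\]
where $\gamma=e^{-np^2/3}+(np^2+\log n)^Cn^{-1/4}=o(1)$ and $C$ is an absolute constant.
\end{thm}

Thus $\E[t(G)-b(G)]\sim\gl$, and if $\gl\to\infty$ then $(t(G)-b(G))/\gl\to1$ in probability. If also $np^2\ge(2+\eps)\log n$, then $\gamma\gl=o(\sqrt\gl)$, so $(t(G)-b(G)-\gl)/\sqrt\gl$ is asymptotically standard normal.

The main obstacle is that we must consider cuts that fall short of the maximum by as many as $\gl$ edges. It is shown in \cite{HSZ} that such cuts have no common core once $\gl\gg\sqrt{np}$. We work instead with a single cut, the optimum of a perturbed max-cut problem, and show that it is nearly independent of the graph near any few vertices. Controlling maximum cuts by perturbing $G$ is an idea from \cite{BPS,DK2,HSZ}, and our use of Harris' inequality for a maximum cut comes from \cite{DK2}. The passage from insensitivity to near-independence is modelled on the use of differential privacy in \cite{DFH}.

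Section~\ref{outline} states four lemmas and deduces the theorems from them. Sections~\ref{prelim} and~\ref{local} supply tools, the lemmas are proved in Sections~\ref{PS} and~\ref{PT}--\ref{PU}, and Section~\ref{remarks} lists what remains open.

\medskip\noindent{\bf Usage.}
From now on $G=G_{n,p}$, with vertex set $V$. Graphs are identified with their edge sets. A \emph{cut} $\Pi=\{A,B\}$ is an unordered partition of $V$, and is identified with its set of \emph{crossing} pairs. The other pairs are \emph{internal}. We write $|\Pi|_H=|H\cap\Pi|$, and $e_H(X,Y)$ for the number of $(x,y)\in X\times Y$ with $xy\in H$. An omitted subscript is $G$. Put
\[
D=np^2,\qquad L=D+\log n,\qquad \gl_1=\gl,\qquad \gl_2=(1+D/2)\gl .
\]
A quantity is \emph{negligible} if it is $O(e^{-aL})$ for every fixed $a$. It is then $o(\gamma\gl)$, even after multiplication by $n^{O(1)}$. An event holds \emph{w.h.p.} if it fails with probability $o(1)$, and \emph{w.v.h.p.} if it fails with negligible probability. We omit rounding where it does not matter.

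\section{Outline}\label{outline}

We assume the hypotheses of Theorem~\ref{main}, with $c$ so small that each fixed power of $L$ occurring below is at most $n^{.001}$. Fix $\delta=10^{-4}$.

A cut is \emph{fair} if both sides have at least $(1/2-\delta)n$ vertices. Fix a linear order on the cuts. The \emph{optimum} of a function on cuts is the first of its maximizers among fair cuts. Let $\Pi_0$ be the optimum of $|\Pi|$, and let $\df(\Pi)=|\Pi_0|-|\Pi|$.

Given a cut and a graph $H$, a \emph{cherry} of an internal pair $e$ is a crossing path of length two in $H$ joining its ends. Let $c_H(e)$ be the number of cherries of $e$, and call $e$ \emph{low} in $H$ if $c_H(e)\le\delta D$. A \emph{chain} in $H$ is a sequence of edges $e_0,\dots,e_i$, with $i\le4$ and $e_0\ne e_i$, in which consecutive edges are two sides of a triangle of $H$. Its ends $e_0,e_i$ are then \emph{close} in $H$. Let $K_H(\Pi)$ count the chains in $H$ whose ends are both low in $H$. For $r\in\{1,2\}$ set
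\[
Y_r(\Pi)=|\{e\in G\sm\Pi:c(e)<r\}|,\qquad
W_r=\max_{\Pi\text{ fair}}\big[r\,Y_r(\Pi)+r\,K(\Pi)-\df(\Pi)\big].
\]

We will also use binomial random graphs $G_0\sub G\sub G^+$ of densities $(1+o(1))p$, coupled independently over the pairs. They will be specified when needed. Our first lemma is a relative of \cite[Lemma 2.1]{DK} that allows edges with very few cherries.

\begin{lemma}\label{structure}
There is a $\beta>0$ such that w.v.h.p. the following holds. Let $G\sub H\sub G^+$, let $F\sub H$ be triangle-free with $|F|\ge(1/4-\beta)n^2p$, let $\Pi$ be a maximum cut of $F$, and put $I=F\sm\Pi$. Then $\Pi$ is fair. Suppose further that $r\in\{1,2\}$ and $X\sub I$, and that the edges of $I\sm X$ which are low in $H$ have $c_H\ge r$ and are pairwise not close in $H$. Then
\[
|F|\le|\Pi|_H+|X|-(r-1)|I\sm X|.
\]
\end{lemma}

\begin{lemma}\label{typical}
For $r\in\{1,2\}$,
\[
\E W_r\le(r+O(\gamma))\gl_r,\qquad \E K(\Pi_0)=O(\gamma\gl),\qquad
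d_W(Y_r(\Pi_0),\Po(\gl_r))=O(\gamma\gl_r).
\]
\end{lemma}

\begin{lemma}\label{lower}
If $r\in\{1,2\}$ and $\gl_r\to\infty$, then $f_r\ge e^{-(1+o(1))\gl_r}$.
\end{lemma}

Put $h=n\log(1/p)$, $\mu_1=\gl$ and $\mu_2=\min\{\gl_2,\gl+h\}$.

\begin{lemma}\label{upper}
If $i\in\{1,2\}$ and $\mu_i\to\infty$, then $f_i\le e^{-(1-o(1))\mu_i}$.
\end{lemma}

We also need an observation, valid for any graph.
\begin{itemize}
\item[$(*)$] If all maximum triangle-free subgraphs are bipartite and $\Pi$ is a maximum cut, then every internal edge with at most one cherry lies in an edge-cut of size two.
\end{itemize}
Indeed, such an edge $xy$ has a cherry $xzy$, since otherwise $t>b$. Replacing $xz$ by $xy$ in $G\cap\Pi$ gives a maximum triangle-free subgraph. This is bipartite, so the component of $x$ in $(G\cap\Pi)-xz$ contains neither $y$ nor $z$. Switching the sides of this component cannot enlarge the cut, so $xz$ and $xy$ are the only edges leaving it.

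\begin{proof}[Proof of Theorem~\ref{gap}]
W.v.h.p. $|\Pi_0|=b(G)=(1/4+o(1))n^2p$ (see Proposition~\ref{standard}(a)). Apply Lemma~\ref{structure} with $H=G$ and $F$ a maximum triangle-free subgraph. Let $X$ consist of the edges of $I$ that have $c<r$, or are low and close to another low edge. Then
\begin{equation}\label{basic}
0\le t(G)-b(G)\le|X|-(r-1)|I\sm X|-\df(\Pi),\qquad |X|\le Y_r(\Pi)+K(\Pi).
\end{equation}
In particular $t(G)-b(G)\le W_1$. On the other hand, we create no triangle by adding to $G\cap\Pi_0$ all internal edges that have no cherry and are close to no other low edge. So w.v.h.p.
\[
Y_1(\Pi_0)-K(\Pi_0)\le t(G)-b(G)\le W_1 .
\]
By Lemma~\ref{typical} the outer terms differ by $O(\gamma\gl)$ in expectation, and the first is within distance $O(\gamma\gl)$ of $\Po(\gl)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We must show $-\log f_r\sim\mu_r$. Passing to subsequences, we may assume that $\gl_r$ is bounded or tends to infinity.

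In the bounded case it suffices to show $f_r=e^{-\gl_r}+O(\gamma\gl_r)$. For $r=1$ this follows from Theorem~\ref{gap}. Let $r=2$. W.v.h.p. $G$ is 3-edge-connected, and then by $(*)$ there is a nonbipartite maximum $F$ whenever $Y_2(\Pi_0)\ge1$. Conversely, if there is such an $F$, then $I\ne\emptyset$, so \eqref{basic} gives $X\neq\emptyset$ and $W_2\ge1$. Since $W_2\ge2Y_2(\Pi_0)$, we have, up to a negligible error,
\[
|f_2-\Pr(Y_2(\Pi_0)=0)|\le\E[W_2-2Y_2(\Pi_0)].
\]
Lemma~\ref{typical} now gives the claim.

If $\gl_r\to\infty$, then Lemmas~\ref{lower} and~\ref{upper} give everything except $f_2\ge e^{-(1+o(1))(\gl+h)}$. Fix two vertices $u,v$. Suppose that $G-u-v$ satisfies $t=b$, and let $\{A,B\}$ be one of its maximum cuts. If $N(u)=A$ and $N(v)=B$, then each maximum triangle-free subgraph of $G$ contains all edges at $u$ and $v$, and is therefore bipartite. Hence
\[
f_2(n,p)\ge f_1(n-2,p)\,p^{n-2}(1-p)^{n-1}\ge e^{-(1+o(1))(\gl+h)}.\qedhere
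\]
\end{proof}

\section{Preliminaries}\label{prelim}

We use the inequalities of Chernoff, Bernstein and Harris freely. We also use the following two bounds.

Janson's inequality \cite[Theorem 2.14]{JLR} concerns the number $X$ of members of a set system that lie in a binomial random set. Let $\bar\Delta$ be the expected number of ordered pairs of intersecting (possibly equal) members that do so. Then for $0<x<1$,
\[
\Pr(X\le x\E X)\le\exp[-(1-x+x\log x)(\E X)^2/\bar\Delta].
\]

Next let $X$ be a sum of indicators $X_i$ that are increasing functions of independent variables. The Stein--Chen bound for positively related indicators \cite[Chapter 2]{BHJ}, with the Stein factors of \cite{BX}, gives
\begin{equation}\label{stein}
d_W(X,\Po(\E X))=O\Big(\sum_i(\E X_i)^2+\sum_{i\ne j}\operatorname{Cov}(X_i,X_j)\Big).
\end{equation}

The following stability theorem goes back to Kohayakawa, \L uczak and R\"odl \cite{KLR}. This form is the triangle case of a theorem of Samotij \cite{Sam}.

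\begin{thm}\label{stability}
For each $\beta_1>0$ there are $\beta,C_1>0$ such that if $p\ge C_1n^{-1/2}$, then with probability $1-e^{-\Omega(n^2p)}$ each triangle-free subgraph of $G_{n,p}$ with at least $(1/4-2\beta)n^2p$ edges has a cut missing at most $\beta_1n^2p$ of its edges.
\end{thm}

\begin{prop}\label{standard}
Fix $\theta>0$, and let $\eps>0$ be a constant that is small in terms of $\theta$. Each of the following holds w.v.h.p.
\begin{itemize}
\item[(a)] For a given $q\in[p/L^2,2p]$, the graph $G_{n,q}$ is 3-edge-connected, with degrees $(1+o(1))nq$ and codegrees at most $L^2$. Its adjacency matrix is within $L\sqrt{nq}$, in operator norm, of the matrix with all entries $q$.
\item[(b)] For all $x$ and disjoint $Y,Z\sub N_{G^+}(x)$ of size at least $\eps np/2$, we have $e_G(Y,Z)\ge p|Y||Z|/2$.
\item[(c)] For all $x$ and disjoint $Y,Z\sub N_{G^+}(x)$ with $|Y|\le\eps np$, we have $e_{G^+}(Y,Z)\le\theta D(|Y|+|Z|)$.
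\end{itemize}
\end{prop}

\begin{proof}
Part (a) is standard; for the norm use the matrix Bernstein inequality \cite{Tropp}. For the rest, condition on $N_{G^+}(x)$, which we may assume has size at most $2np$. Then (b) fails at $x$ with probability at most $3^{2np}e^{-\eps^2npD/32}$.

For (c), let $s=|Y|+|Z|=unp$ and $u'=\min\{u,\eps\}$. A violation requires $s>\theta D$. For given $s$ the probability of a violation is at most
\[
(4e/u)^s(2eu'/\theta)^{\theta Ds}\le(u')^{\theta Ds/3}.
\]
This is $n^{-\Omega(D^2)}$ for $s\le\sqrt{np}$ and $e^{-\Omega(\sqrt{np})}$ otherwise.
\end{proof}

Call an internal pair \emph{weak} if it is low in $G_0$. In the next statement the cut $\{A,B\}$ need not cover $V$.

\begin{prop}\label{weak}
Let $A,B$ be disjoint sets of size at least $(1/2-2\delta)n$.
\begin{itemize}
\item[(a)] If $Q$ is a set of internal pairs with maximum degree $o(1/p)$, then all of them are weak with probability at most $e^{-.49D|Q|}$.
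\item[(b)] Let $\mathcal P$ be a set of internal pairs, and let $m\ge|\mathcal P|pe^{-.4D}$. With probability at least $1-e^{-m/D^4}$, there is no set of $m$ weak edges in $G^+\cap\mathcal P$ with maximum degree at most $Dnp$.
\end{itemize}
\end{prop}

\begin{proof}
The number $X$ of cherries in $G_0$ of members of $Q$ has mean at least $(1/2-2\delta-o(1))D|Q|$. Each possible cherry shares an edge with $o(1/p)$ others, so $\bar\Delta\sim\E X$. Janson's inequality with $x=3\delta$ gives (a).

By Vizing's theorem, a set as in (b) contains $j=\lceil m/D^4\rceil$ edges with maximum degree $O(np/D^3)=o(1/p)$. Internal and crossing pairs are independent. So by (a) the probability that there are such $j$ edges is at most $\binom{|\mathcal P|}{j}(2p)^je^{-.49Dj}\le e^{-j}$.
\end{proof}

By Harris' inequality, the bound in (a) survives conditioning on the presence of any given edges in $G^+$. Let $w(\Pi)$ be the number of weak edges of $G^+$, and $K^+(\Pi)$ the number of chains in $G^+$ with weak ends. Then $K,K_{G_0}\le K^+$. The expected number of chains in $G^+$ is $O(n^2pD^4)$, since each triangle either brings a new vertex and two new edges, or can be chosen in $O(1)$ ways. Hence for each fixed fair $\Pi$,
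\begin{equation}\label{fixed}
\E w(\Pi)=O(n^2pe^{-.49D}),\qquad \E K^+(\Pi)=O(n^2pD^4e^{-.98D})=O(\gl e^{-D/3}).
\end{equation}

\section{Proof of Lemma~\ref{structure}}\label{PS}

Take $\eps$ from Proposition~\ref{standard} for $\theta=\delta/20$, and $\eps'$ for $\theta=\eps^2/200$. Let $\beta_1$ be small compared with $\eps\eps'$ and $\delta^2$, and take $\beta\le\beta_1$ from Theorem~\ref{stability}, applied to $G^+$. We assume the conclusions of these results; the rest of the proof is deterministic.

We have $|I|\le2\beta_1n^2p$. So $|\Pi|_{G^+}\ge(1/4-3\beta_1)n^2p$, and the norm bound shows that $\Pi$ is fair. With $R=(H\cap\Pi)\sm F$, it remains to prove $|R|\ge r|I\sm X|$.

Let $S=\{x:d_I(x)>\eps np\}$, so that $|S|\le4\beta_1n/\eps$. Let $I_1$ be the set of low edges in $I\sm X$. Let $I_2$ be the set of edges of $I$ that are not low and do not meet $S$. Then
\begin{equation}\label{split}
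|I\sm X|\le|I_1|+|I_2|+2np|S|.
\end{equation}
Every cherry of an edge of $I$ meets $R$. For each $e\in I_1$ select an edge of $R$ from each of $r$ cherries of $e$. Let $R_1$ be the set of selected edges, and let $R_2=R\sm R_1$. No two members of $I_1$ are close, and this has two consequences. First, $|R_1|=r|I_1|$. Second, each edge of $I$ has at most two cherries meeting $R_1$, since the selected edges in them all come from the same $e$. By \eqref{split} it is now enough to show
\begin{equation}\label{two}
|I_2|\le|R_2|/4\qquad\text{and}\qquad 2np|S|\le|R_2|/4.
\end{equation}

For the first bound, count cherries of edges of $I_2$ that meet $R_2$. Proposition~\ref{standard}(c) gives
\[
(\delta D-2)|I_2|\le\sum_ye_H(N_{I_2}(y),N_{R_2}(y))\le(\delta D/10)(|I_2|+|R_2|),
\]
which suffices.

For the second, let $S'$ be the set of vertices with more than $\eps'np$ neighbors in $S$ in the graph $G^+$. The norm bound gives
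\[
\eps'np|S'|\le e_{G^+}(S,S')\le2p|S||S'|+2L\sqrt{np|S||S'|}.
\]
Hence $|S'|=O(L^2|S|/(np))$ and $e_{G^+}(S,S')=O(L^2|S|)$. So for at least half of the $x\in S$, the set $Y=N_I(x)\sm S'$ has size at least $\eps np/2$. Since $\Pi$ is a maximum cut of $F$, the set $Z=N_{F\cap\Pi}(x)$ has size at least $\eps np$. By Proposition~\ref{standard}(b), at least $\eps^2npD/4$ edges of $G$ join $Y$ to $Z$. All of them lie in $R$, and at most $2|Y|\le4np$ lie in $R_1$. Counting these triangles from their vertices in $Y$, and using Proposition~\ref{standard}(c) with $\eps'$, we get
\[
\frac{\eps^2D}{10}np|S|\le\sum_{y\notin S'}e_H(N_I(y)\cap S,N_{R_2}(y))\le\frac{\eps^2D}{100}(np|S|+|R_2|).
\]
This gives the second bound in \eqref{two}.\qed

\section{Optimal cuts and local statistics}\label{local}

Let $q=p/L^2$. Give each pair a random \emph{state}, independently: it is an edge of type 0 with probability $p-2q$, an edge of type 1 or of type 2 with probability $2q$ each, and otherwise absent. Color each edge of type 1 or 2 red or blue by a fair coin. Write $\omega$ for the resulting configuration, colors included. Let $G_0$ consist of the edges of type 0, let $G$ consist of these and the red edges, and let $G^+$ consist of all the edges.

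Fix an integer $M$ with $0\le M\le n^{.3}$. For $i=1,2$, let $\nu_i(\Pi)$ be the largest size of a set of weak edges of type $i$ with maximum degree at most $M$. A \emph{score} is a function
\[
\Psi(\Pi)=|\Pi|+\varphi(\Pi)+2\nu_2(\Pi),
\]
where $\varphi$ has two properties:
\begin{itemize}
\item it depends only on $\Pi$ and the sets of edges of types 0 and 1;
\item while all codegrees in $G^+$ are at most $L^2$, changing the state of one pair changes $\varphi(\Pi)$ by at most $L^{O(1)}$.
\end{itemize}
The second property holds for $\nu_1$ and $\nu_2$, and hence for $\Psi$. In this section $\Pi^*=\Pi^*(\omega)$ is the optimum of a score, and
\[
\eta=L\sqrt{(M+1)/(qn)}\le n^{-1/11}.
\]

For a fair cut, let $J$ be the adjacency matrix of its crossing pairs. Call a graph of crossing pairs \emph{regular} if its adjacency matrix is $qJ+E$, where the norm and all row sums of $E$ are $O(\eta qn)$. Regularity is preserved when we add or delete a graph of maximum degree $O(\eta qn)$. The next lemma may be compared with \cite[Theorem 1.2]{HSZ}.

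\begin{lemma}\label{regular}
W.v.h.p. the red edges of type 2 that cross $\Pi^*$ form a regular graph, and so do the blue ones.
\end{lemma}

\begin{proof}
Fix a color. The norm bound follows from Proposition~\ref{standard}(a), and it controls the average row sum on each side. So it suffices to show that the degrees of any $z,z'$ on the same side differ by $O(\eta qn)$.

Fix $z,z'$ and a set $I_0$ of at most $2M$ pairs meeting $\{z,z'\}$. Modify the score by allowing, in the definition of $\nu_2$, only sets whose edges at $z,z'$ are exactly those of $I_0$. (The value is $-\infty$ if there is no such set.) Let $\Pi'$ be the first maximizer of the modified score among fair cuts that do not separate $z$ and $z'$. If $\Pi^*$ does not separate them, then $\Pi^*=\Pi'$ for some $I_0$.

Call $v\ne z,z'$ \emph{swappable} if it lies in no pair of $I_0$ and each of $zv,z'v$ is absent or of type 2. Exchanging the states and colors of $zv$ and $z'v$, for a swappable $v$, preserves both the distribution of $\omega$ and the cut $\Pi'$. Condition on $\omega$ up to such exchanges. Outside a single negligible event, the swappable vertices contribute a sum of $O(qn)$ independent signs to the difference of the two degrees, and the other vertices contribute at most $2M+L^2+1$. The sum exceeds $\eta qn$ in absolute value with probability $e^{-\Omega(L^2(M+1))}$. This allows a union bound over the $n^{O(M+1)}$ choices of $z,z',I_0$.
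\end{proof}

A \emph{link} between distinct vertices is a crossing path joining them, of length 36 if they are on the same side and 37 otherwise.

\begin{lemma}\label{links}
In a regular graph, the number of links between $a$ and $b$ is $(1+O(\eta))(q^\ell J^\ell)_{ab}$, where $\ell$ is their length. The same formula counts walks of any fixed length $\ell\ge12$.
\end{lemma}

\begin{proof}
Expand $(qJ+E)^\ell$. The absolute row sums of $qJ$ and $E$ are $O(qn)$, and the entries of $qEJ$ and $qJE$ are $O(\eta q^2n)$. So each mixed product has entries $O(\eta q^\ell n^{\ell-1})$. The same is true of $E^\ell$, by the norm bound and $\eta^{11}n\le1$. This proves the formula for walks.

Now let $\ell\ge36$, and consider the walks $a=v_0,\dots,v_\ell=b$ with $v_i=v_j$ for given $i<j$. One of the three segments into which $i$ and $j$ divide the walk has length at least 12. Count that segment by the formula, and the rest by the maximum degree, noting that one step is forced. We find that such walks are a fraction $O(1/(qn))=O(\eta)$ of the total.
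\end{proof}

The following property is the reason for using links. Suppose a blue link of type 2 for $\Pi$, with ends $a,b$, is recolored red. Then $|\Pi|$ increases by the length of the link, and no cut gains more. A cut that disagrees with $\Pi$ on whether $a$ and $b$ are separated gains strictly less.

For $Z\sub V$, let $Z(\omega)$ consist of $Z$ and the vertices with at least two $G^+$-neighbors in $Z$. The \emph{view} at $Z$ consists of $Z(\omega)$ and the states and colors of the pairs in $Z(\omega)$ that meet $Z$. A \emph{local statistic} $X(\omega,\Pi)$ is a sum of $n^{O(1)}$ terms with values in $[0,n^{O(1)}]$. Each term must be determined by the view at some fixed $Z$ with $|Z|\le101$, together with the partition that $\Pi$ induces on $Z(\omega)$. Examples are $Y_r$, $w$ and $K^+$. Write $\bar X(\Pi)=\E X(\omega,\Pi)$ for fixed $\Pi$.

\begin{lemma}\label{transfer}
For a local statistic $X$, up to a negligible additive error,
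\[
\E X(\omega,\Pi^*(\omega))=\big(1+O(\eta L^{O(1)})\big)\,\E\bar X(\Pi^*(\omega)).
\]
\end{lemma}

\begin{proof}
We may assume that $X$ has one term, with set $Z$. Let $\tilde\omega$ be an independent copy of $\omega$, and put $U=Z(\omega)\cup Z(\tilde\omega)$. Exchange the two configurations on the pairs in $U$ that meet $Z$, and let $\omega'$ be what becomes of $\omega$. The exchange is a measure-preserving involution, so $\omega'$ is distributed as $\omega$. Its view at $Z$ is that of $\tilde\omega$. The two expectations in the lemma are therefore
\[
\E X(\tilde\omega,\Pi^*(\omega'))\qquad\text{and}\qquad\E X(\tilde\omega,\Pi^*(\omega)).
\]

Condition on everything except the colors of those type 2 edges of $\omega$ that do not lie inside $U$. These colors are uniformly random and are shared by $\omega$ and $\omega'$. Discarding a negligible event, assume that all three configurations have codegrees at most $L^2$. Then $|U|=O(L^2)$. Moreover the scores for $\omega$ and $\omega'$ differ by at most some $d=L^{O(1)}$, for every cut and every coloring. (Pass from one configuration to the other by first deleting edges and then inserting them.)

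Let $\mathcal R$ be the event that $\omega$ satisfies the conclusion of Lemma~\ref{regular}. We claim that, conditionally, each partition $\tau$ of $U$ satisfies
\begin{equation}\label{compare}
\Pr(\Pi^*(\omega)\text{ induces }\tau,\ \mathcal R)\le\big(1+O(\eta L^{O(1)})\big)\Pr(\Pi^*(\omega')\text{ induces }\tau).
\end{equation}
The same holds with $\omega$ and $\omega'$ interchanged, and the two inequalities give the lemma.

Take a coloring counted on the left of \eqref{compare}, and let $\Pi=\Pi^*(\omega)$. Fix $a\in U$. For each other $b\in U$, perform the following step $2d+1$ times: choose a blue link of type 2 between $a$ and $b$ with no edge inside $U$, and recolor it red. Afterwards $\Pi$ is still the optimum for $\omega$, and it beats every fair cut not inducing $\tau$ by more than $2d$. So the new coloring is counted on the right of \eqref{compare}. It also determines $\Pi$.

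There are $L^{O(1)}$ steps, so both colors stay regular throughout. By Lemma~\ref{links}, the number of ways to perform the steps and the largest number of ways to undo them have ratio at least $(1-O(\eta))^{L^{O(1)}}$. Double counting, separately for each $\Pi$, proves \eqref{compare}.
\end{proof}

We also need to know that the sides of $\Pi^*$ have nearly equal sizes.

\begin{lemma}\label{sizes}
If $\E\df(\Pi^*)=O(n^2pe^{-.48D})$, then $\E|\bar Y_r(\Pi^*)-\gl_r|=O(\gamma\gl_r)$.
\end{lemma}

\begin{proof}
Let $\Pi=\{A,B\}$ be fair, with $|A|=(1/2+x)n$. The side $A$ contributes $p\binom{|A|}2\Pr(\mathrm{Bin}(|B|,p^2)<r)$ to $\bar Y_r(\Pi)$. When we add the contribution of $B$, the terms linear in $x$ cancel. So
\[
\bar Y_r(\Pi)=\gl_r\big(1+O(D^2x^2e^{D|x|}+D^2/n)\big).
\]
By the norm bound, w.v.h.p. every fair cut has $x^2n^2p\le\df(\Pi)+O(Ln\sqrt{np})$. Thus either $x^2=O(L/\sqrt{np})$, and the relative error is $O(\gamma)$, or $x^2\le2\df(\Pi)/(n^2p)$. At $\Pi^*$ the second case contributes $O(D^2e^{\delta D-.48D})=O(\gamma)$ to the expected relative error.
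\end{proof}

\section{Proof of Lemma~\ref{typical}}\label{PT}

Use Section~\ref{local} with $M=0$. Then $\nu_2=0$, and the relative error in Lemma~\ref{transfer} is $O(\gamma)$. The choice $\varphi=0$ gives $\Pi^*=\Pi_0$. So Lemmas~\ref{transfer} and~\ref{sizes}, with \eqref{fixed}, yield $\E K(\Pi_0)=O(\gamma\gl)$ and
\begin{equation}\label{means}
\E\bar Y_r(\Pi_0)-\E Y_r(\Pi_0)=O(\gamma\gl_r),\qquad \E|\bar Y_r(\Pi_0)-\gl_r|=O(\gamma\gl_r).
\end{equation}

\medskip\noindent{\em The Poisson approximation.}
Fix a fair $\Pi$. The event $\{\Pi_0=\Pi\}$ is preserved by adding crossing edges and by deleting internal ones, and neither operation increases $Y_r(\Pi)$. By Harris' inequality, conditioning on this event makes $Y_r(\Pi)$ stochastically smaller. So $Y_r(\Pi_0)$ is stochastically dominated by the variable $\tilde Y$ obtained by evaluating $Y_r$ at $\Pi_0$ in an independent copy of $G$. Their Wasserstein distance is then the difference of their means, which is $O(\gamma\gl_r)$ by \eqref{means}.

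Next apply \eqref{stein} to $Y_r(\Pi)$ for fixed $\Pi$. Let $\pi_e=O(pDe^{-(1/2-\delta)D})$ be the probability that $e$ is counted. There are three kinds of pairs $e\ne e'$.
\begin{itemize}
\item If they are disjoint and on the same side, the indicators are independent.
\item If they share a vertex, the indicators are independent given the crossing degree of that vertex. Raising this degree by one changes their conditional means by a factor $1+O(p)$. The Efron--Stein inequality bounds the covariance by $O(np^3)\pi_e\pi_{e'}$.
\item If they are on opposite sides, the indicators are independent given the four pairs between $e$ and $e'$. These pairs supply cherries to both with probability $O(p^3)$, so the covariance is $O(p^3)\pi_e\pi_{e'}$.
\end{itemize}
The right side of \eqref{stein} is thus $O(n^2p^3\max_e\pi_e)\bar Y_r(\Pi)=O(e^{-D/3})\bar Y_r(\Pi)$. With \eqref{means} this gives $d_W(\tilde Y,\Po(\gl_r))=O(\gamma\gl_r)$, as required.

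\medskip\noindent{\em The bound on $\E W_r$.}
The function $Y_r+K$ depends on edges of type 2, so it cannot be part of a score. We replace it by an estimate made from $G_0$ alone. Given $G$, each of its edges lies in $G_0$ independently with probability $\rho=1-2q/p$. Put $s=1-\rho^{-2}=O(L^{-2})$, and define
\[
u_1(k)=s^k,\qquad u_2(k)=s^k+\rho^{-2}ks^{k-1},\qquad
\hat Y_r(\Pi)=\rho^{-1}\sum_{e\in G_0\sm\Pi}u_r(c_{G_0}(e)).
\]
The generating function $(1-\rho^2+\rho^2z)^m$ of $\mathrm{Bin}(m,\rho^2)$ has a zero of order $m$ at $z=s$. It follows that $\E u_r(\mathrm{Bin}(m,\rho^2))$ is 1 if $m<r$ and 0 otherwise. Hence $\E[\hat Y_r(\Pi)\mid G]=Y_r(\Pi)$. Also $\E[2K_{G_0}(\Pi)\mid G]\ge K(\Pi)$, since the triangles of a chain have at most nine edges and low edges stay low.

Let $\Pi^*$ be the optimum of the score with $\varphi=r(\hat Y_r+2K_{G_0})$. Then
\begin{equation}\label{Wr}
\E W_r\le\E\max_{\Pi\text{ fair}}\E[\varphi(\Pi)-\df(\Pi)\mid G]
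\le\E[\varphi(\Pi^*)-\df(\Pi^*)]\le\E\varphi(\Pi^*).
\end{equation}
Now $\hat Y_r$ is a difference of two local statistics. Replacing $s$ by $|s|$, and using $D|s|=o(1)$, we see that at a fixed fair $\Pi$ each of them has mean $O(\bar Y_r(\Pi))=O(n^2pe^{-.48D})$. We have $\df(\Pi^*)\le\varphi(\Pi^*)-\varphi(\Pi_0)$. So Lemma~\ref{transfer}, applied at both $\Pi^*$ and $\Pi_0$, verifies the hypothesis of Lemma~\ref{sizes}. These two lemmas and \eqref{fixed} now give $\E\varphi(\Pi^*)=(r+O(\gamma))\gl_r$, and \eqref{Wr} finishes the proof.\qed

\section{Proof of Lemma~\ref{lower}}\label{PL}

We first strengthen one cut against its rivals, at a small cost in probability. We then delete the roughly $\gl_r$ internal edges that could be used to beat or tie it.

Fix $\xi\in(0,1)$. The \emph{support} of an edge of $G^+$ consists of its ends and their common neighbors in $G^+$. Given cuts $\Pi$ and $\Pi'$, call an edge of $G^+$ \emph{new} if it is weak for $\Pi'$ and the two cuts induce different partitions of its support. We will construct a random graph $H$ with $G\sub H\sub G^+$, a random fair cut $\Pi$, and an event $\mathcal A$ of probability $1-o(1)$, with the following properties.
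\begin{itemize}
\item[(A)] $\Pr(\mathcal A,\ H=H_0)\le e^{\xi\gl_r}\Pr(G=H_0)$ for every graph $H_0$.
\item[(B)] On $\mathcal A$, the cut $\Pi$ is the optimum of $|\cdot|_H$. Moreover, for each fair $\Pi'$, the difference $|\Pi|_H-|\Pi'|_H$ is at least twice the number of new edges.
\item[(C)] $\E K^+(\Pi)=o(\gl/D^2)$, and the expected number of internal pairs of $\Pi$ with $c_G<r$ is $(1+o(1))\gl_r/p$.
\end{itemize}

Assume this for now. By Markov's inequality, with probability at least $\xi/3$ all of the following hold: the event $\mathcal A$; the conclusions of Lemma~\ref{structure} and Proposition~\ref{standard}(a); $K^+(\Pi)\le\gl/D^2$; and at most $(1+\xi)\gl_r/p$ internal pairs have $c_H<r$. In that case let $Q$ consist of the weak edges of $H$ that have $c_H<r$ or are close in $G^+$ to another weak edge. Put $G'=H\sm Q$.

Let $F$ be a maximum triangle-free subgraph of $G'$, so that $|F|\ge|\Pi|_H$. Let $\Pi'$ be a maximum cut of $F$, let $I=F\sm\Pi'$, and let $X$ be the set of new edges in $I$. An edge of $I\sm X$ that is low in $H$ is weak for both cuts, has the same cherries for both, and is not in $Q$. So Lemma~\ref{structure} applies. With (B) it gives
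\[
|F|\le|\Pi|_H-|X|-(r-1)|I\sm X|.
\]
Thus $t(G')=b(G')$, and if $r=2$ then $I=\emptyset$. In other words, $G'$ is counted by $f_r$.

The graph $G'$ determines $\Pi$, which is the optimum of $|\cdot|_{G'}$. So it determines the internal pairs with $c_H<r$, and $Q$ consists of some of these and at most $\gl/D^2$ other pairs. Summing (A) over the possible $G'$ and $Q$ gives
\[
\xi/3\le f_r\,e^{\xi\gl_r}\Big(1+\frac p{1-p}\Big)^{(1+\xi)\gl_r/p}\sum_{i\le\gl/D^2}\frac{(2n^2p)^i}{i!}
\le f_r\,e^{(1+2\xi+o(1))\gl_r},
\]
since the last sum is $e^{O(\gl/D)}$. As $\xi$ is arbitrary, the lemma follows. It remains to construct $H$, $\Pi$ and $\mathcal A$.

\medskip\noindent{\em Case 1: $D\le\frac12\log n$.}
Here we do not use the model of Section~\ref{local}. Let $G_0=G$, and let $G^+$ have density $p+q$, where $q=pe^{-D/3}$. Let $\Pi$ be a fixed cut whose sides differ in size by at most one, and put $H=G\cup(G^+\cap\Pi)$. Then (C) follows from \eqref{fixed} and a direct calculation.

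Under the law of $G$, the likelihood ratio of $H$ to $G$ has second moment $\exp[O(n^2q^2/p)]=e^{o(\gl)}$. So w.h.p. its value at $H$ is at most $e^{\xi\gl}$. Including this in $\mathcal A$ gives (A).

For (B), let the fair cut $\Pi'$ be obtained by switching the sides of a set $T$, where $1\le|T|\le n/2$. Among the pairs leaving $T$, at least $|T|n/5$ cross $\Pi$, and these are at least as numerous as the internal ones. So $|\Pi|_H-|\Pi'|_H$ has mean at least $q|T|n/5$ and variance at most $2p|T|n$. Since $q^2n/p\ge n^{1/6}$, Bernstein's inequality shows that w.h.p. it is at least $q|T|n/6$ for every $T$.

It now suffices to show that w.h.p., for every $T$, there are at most $2m$ new edges, where $m=q|T|n/24\ge|T|n^{1/3}/24$. We may assume that $G^+$ has maximum degree at most $2np$. If $|T|\ge\delta n$, apply Proposition~\ref{weak}(b) to all internal pairs of $\Pi'$. Otherwise note that the support of a new edge meets $T$, and apply the proposition twice. First apply it to the pairs meeting $T$. Then expose the edges at $T$, remove $T$ from the sides of $\Pi'$, and apply it to the at most $|T|(2np)^2$ remaining internal pairs with a common neighbor in $T$. In each application $|\mathcal P|pe^{-.4D}\le m$, and the failure probability $e^{-m/D^4}$ allows a union bound over $T$.

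\medskip\noindent{\em Case 2: $D>\frac12\log n$.}
Since $\gl_r\to\infty$, we have $D\le4\log n$. Use Section~\ref{local} with $M=\lfloor n^{.3}\rfloor$, so that $\eta=n^{-.1+o(1)}$. Let $w_i(\Pi)$ count the weak edges of type $i$, and define
\[
\Psi_0=|\cdot|+2(w_0+\nu_1+\nu_2),\qquad \Psi_i=\Psi_0+4(w_i-\nu_i)\quad(i=1,2).
\]
Then $\Psi_1$ is a score, and $\Psi_2$ is a score with the roles of types 1 and 2 exchanged. Let $\Pi$ be the optimum of $\Psi_1$. We have $\df(\Pi)\le4w(\Pi)$. So \eqref{fixed} and Lemmas~\ref{transfer} and~\ref{sizes} give (C), and also $\E w(\Pi)=O(\gl n^{.04})$.

Let $m_z$ be the number of weak edges whose support contains $z$. The number of ordered 50-tuples of distinct such edges is a local statistic. W.v.h.p. only $O(npL^2)$ edges have $z$ in their support. So by Proposition~\ref{weak}(a) and the remark after it, the mean of this statistic at any fixed fair cut is $O\big((npL^2e^{-.49D})^{50}\big)\le n^{.256\cdot50}$. By Lemma~\ref{transfer} and Markov's inequality, w.h.p. $m_z\le M$ at $\Pi$ for all $z$.

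In that case $w_1(\Pi)=\nu_1(\Pi)$. Since $\Psi_1\ge\Psi_0$ everywhere, $\Pi$ is then the optimum of $\Psi_0$. By symmetry, w.h.p. the optimum of $\Psi_2$ is also that of $\Psi_0$. Hence w.h.p. $\Pi$ is the optimum of
\[
\Psi:=(\Psi_1+\Psi_2)/2=|\cdot|+2w.
\]

Now make a list of pairs. For each weak edge of $\Pi$, take its first end $a$ (in a fixed order on $V$), and list twice each pair $ab$ with $b\ne a$ in its support. W.h.p. the list has $k\le\gl n^{.05}$ entries, and each vertex occurs in $O(ML^2)$ of them. For each entry in turn, choose a uniformly random blue link of type 2 between its vertices, and recolor it red. Stop if some vertex has been used by more than $n^{.35}$ links.

W.h.p. both colors are regular at the start, by Lemma~\ref{regular}. They stay regular while the process runs, because $\eta qn\ge n^{.4}$. Let $\Gamma$ be the adjacency matrix of the initial blue crossing graph of type 2. By Lemma~\ref{links}, whatever the history, the next link has a given vertex $v$ at distance $i\le18$ from its end $a$ with probability $O((\Gamma^i)_{av}/(qn)^i)$. Summed over the list, over both ends and over $i$, these bounds total $O(ML^2)$. So by Chernoff's inequality the process w.h.p. does not stop early.

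Let $\mathcal A$ be the intersection of the likely events of Case 2. On $\mathcal A$, let $H$ be $G$ together with the recolored edges; otherwise let $H=G$.

To check (A), note that $\Pi$ remains the optimum of $\Psi$ after the recoloring. So the final configuration determines $\Pi$ and the list. It has the same probability as the initial configuration. By Lemma~\ref{links}, the number of sequences of red links that could have produced it, times the probability of choosing any one such sequence, is at most $(1+O(\eta))^k=e^{o(\gl)}$. This gives (A).

To check (B), let $\Pi'$ be fair. Let $j$ be the number of weak edges of $\Pi$ on whose supports the two cuts differ. Then
\[
|\Pi|_H-|\Pi'|_H\ge|\Pi|-|\Pi'|+2j\ge2\big(w(\Pi')-w(\Pi)+j\big),
\]
and the right side is twice the number of new edges. If the left side is zero, then $\Psi(\Pi')=\Psi(\Pi)$, so $\Pi'$ does not precede $\Pi$.\qed

\section{Proof of Lemma~\ref{upper}}\label{PU}

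Write $\mu=\mu_i$, so that $\gl\le\mu\le\gl D$ and $L=O(\log n)$. Fix a small $\xi>0$. We now deal with events of probability about $e^{-\mu}$, so we may discard only events that are rarer still. Let
\[
S=\{v:d(v)>Dnp\},\qquad S_1=\{v:d(v)>n/L^{10}\}\sub S,\qquad \alpha=|N(S_1)\sm S|/n.
\]
In this section the cut is $\Pi_0$, and cherries and crossing paths are taken in $G-S$. Call $G$ \emph{typical} if
\begin{itemize}
\item[(T1)] at most $\xi\mu$ edges meet $S$;
\item[(T2)] $|e(X,Y)-p|X||Y||\le n^2p/D^{20}$ for all $X,Y\sub V$;
\item[(T3)] $G-S$ has at most $n^2p/D^{20}$ low edges;
\item[(T4)] in case $\mu\le nL^2$, at most $\xi\mu$ edges lie in edge-cuts of size at most two.
\end{itemize}

\begin{prop}\label{atypical}
$G$ is typical with probability at least $1-e^{-3\mu}$.
\end{prop}

\begin{proof}
We show that each condition fails with probability $e^{-\omega(\mu)}$. For (T1), summing over $s=|S|$ gives the bound $\sum_{s\ge1}n^s(2e/D)^{\max\{\xi\mu,sDnp/2\}}$. For (T2), Chernoff's inequality gives $4^ne^{-\Omega(n^2p/D^{40})}$. Condition (T1) implies $|S|\le ne^{-D/2}$. So for (T3) we may use Proposition~\ref{weak}(b), with a union bound over at most $3^n$ choices of the sides.

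For (T4), consider the vertex sets of size at most $n/2$ with at most two boundary edges, and let $X$ be their union. They generate a partition of $V$ with at most $|X|+1$ classes. So at most $|X|$ of them generate it, and their boundaries contain at most $2|X|$ edges in all. If $|X|>\mu/L^3$, then a union of some of them has size $s\in(\mu/L^3,3n/4]$ and at most $2s$ boundary edges. This has probability at most $\sum_{s>\mu/L^3}n^se^{-snp/20}$.
\end{proof}

For typical $G$, (T2) shows that $|\Pi_0|=b(G)$, that the sides of $\Pi_0$ have size $(1+O(D^{-10}))n/2$, and that $O(n/D^{20})$ vertices have degree above $2np$.

Let $Z_1$ count the internal edges of $G-S$ with no cherry. Let $Z_2$ count those with at most one cherry whose ends have no common neighbor in $S$. Deleting from $G\cap\Pi_0$ the edges at $S$, and adding a bipartite half of the edges counted by $Z_1$, gives a triangle-free graph. Together with $(*)$ and (T4), this shows that for typical $G$,
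\begin{equation}\label{few}
\begin{aligned}
&Z_1\le2\xi\mu&&\text{if $t(G)=b(G)$;}\\
&Z_2\le2\xi\mu&&\text{if $G$ is counted by $f_2$ and $\mu\le nL^2$.}
\end{aligned}
\end{equation}

\begin{prop}\label{switch}
Let $\mathcal K$ be an event determined by $S$ and the edges meeting it. Suppose either that $r=1$ and $\kappa=(1-\xi)\gl$, or that $r=2$, $\mu\le nL^2$, $\alpha\le a+\xi$ on $\mathcal K$ for some $a\le1-3\xi$, and $\kappa=\min\{\mu,(1-a-2\xi)\gl_2\}$. Then, with $\xi'=O(\xi\log(1/\xi))$,
\[
\Pr(\mathcal K,\ Z_r\le2\xi\mu)\le\Pr(\mathcal K)e^{-\kappa+\xi'\mu}+e^{-2\mu}.
\]
\end{prop}

\begin{proof}
Let $\pi_j=\Pr(\mathcal K,\ Z_r\le j)$. We will show that for all $j$,
\begin{equation}\label{ratio}
\kappa(\pi_j-e^{-3\mu})\le(j+1)\pi_{j+1}.
\end{equation}
Put $j_0=\lfloor2\xi\mu\rfloor$; we may assume $j_0<\kappa$. Iterating \eqref{ratio} gives $\pi_{j_0}\le\mu e^{-3\mu}+\Pr(\mathcal K)\prod_{j_0<j\le\kappa}(j/\kappa)$, and the proposition follows from Stirling's formula.

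\medskip\noindent{\em Candidate pairs.}
Let $G\in\mathcal K$ be typical. Let $\mathcal P$ be the set of internal pairs of $V\sm S$, omitting those contained in $N(S_1)$ if $r=2$. Then $|\mathcal P|\ge(1-o(1))n^2/4$ if $r=1$, and $|\mathcal P|\ge(1-\alpha-o(1))n^2/4$ if $r=2$.

Let $P(xy)$ be the number of crossing paths of length four from $x$ to $y$. Put $N=(1-D^{-3})n/2$ and $P_0=N^3p^4$. Consider the number of crossing walks of length four from a given set to itself, written as a matrix product. Replace the four adjacency factors by the constant $p$, one at a time. Degrees are at most $Dnp$, so by (T2) each replacement changes the count by $O((Dnp)^3n^2p/D^{20})$. Applying this to each side, and to its intersection with $N(S_1)$, we get
\begin{equation}\label{paths}
\sum_{xy\in\mathcal P}P(xy)\le(1+O(D^{-3}))P_0|\mathcal P|.
\end{equation}

Discard the pairs of $\mathcal P$ that are edges, or have an end of degree above $2np$, or have more than $D^{10}$ cherries. If $r=2$, also discard those with a common neighbor in $S$. There are at most $n^2D^3$ cherries in all, and at most $2\xi\mu n/L^{10}$ pairs with a common neighbor in $S\sm S_1$. So we discard $O(n^2/D^2)$ pairs.

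\medskip\noindent{\em The switching.}
Let $xy$ be a remaining pair, with $k$ cherries. Form $G'$ as follows.
\begin{itemize}
\item[(i)] In each cherry of $xy$ choose one of the two edges, and replace it by a crossing path of length three with the same ends.
\item[(ii)] Add the edge $xy$ and a crossing path of length four from $x$ to $y$.
\item[(iii)] If $r=2$, add one cherry of $xy$.
\end{itemize}
The $2k+2+r$ inner vertices of the added paths are called \emph{fresh}, and are chosen one at a time. Each must lie on the appropriate side and have degree at most $2np$. It must also be distinct from, and nonadjacent in $G$ to, the vertices $x,y$, the centers of the cherries and the earlier fresh vertices. At least $N$ choices are always available, and we allow exactly $N$ of them.

The switching preserves $S$ and the edges at $S$. It also preserves $\Pi_0$. Indeed $\Pi_0$ gains two edges from each replacement in (i), four from the 5-cycle in (ii), and two from (iii), and no cut gains more from any of these operations. In $G'$ the edge $xy$ is counted by $Z_r$.

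Let $P'$ be the value of $P(xy)$ in $G'$. Call the switching \emph{good} if $Z_r(G')\le Z_r(G)+1$ and $P'\le P(xy)+P_0/D^2$. Let $\sigma(xy)$ be the fraction of switchings at $xy$ that are good, with $\sigma=0$ on discarded pairs. We claim that
\begin{equation}\label{good}
\sum_{xy\in\mathcal P}(1-\sigma(xy))=O(n^2/D^2).
\end{equation}

For the first requirement, consider an internal edge $e$ with $m\ge r$ cherries, and a uniformly random switching at $xy$. If $e$ meets $xy$, its cherries are destroyed independently, each with probability at most $1/2$. Otherwise it loses at most two cherries. So it is left with fewer than $r$ with probability $O((m+1)2^{-m})$. This can happen for only $O(Dnp)$ pairs $xy$, since one of $r$ fixed cherries of $e$ must share an edge with a cherry of $xy$. By (T3) the total contribution to \eqref{good} is
\[
O(Dnp)\big(n^2p/D^{20}+Dn^2p\,2^{-\delta D/2}\big)=O(n^2/D^2).
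\]

For the second, we bound the expected number of added paths. A path of length four from $x$ to $y$ using two given added edges has at most one undetermined vertex. So there are $npD^{O(1)}$ paths with two or more added edges. A path with exactly one added edge has a fresh end $u$ of that edge as an inner vertex. The rest of the path is an old walk of some length $\ell\le3$ from $u$ to $x$ or $y$, and an old walk of length $3-\ell$ from the other end. The expected number of such paths, for a given added edge, is $O((Dnp)^3/N)$. So the expected increase in $P(xy)$ is at most $npD^{O(1)}$, while $P_0/D^2=\Theta(n)$. Markov's inequality completes the proof of \eqref{good}.

\medskip\noindent{\em Double counting.}
Put $\theta=1/(2N^2p^2)$, and give a good switching the weight
\[
\Pr(G')\,\theta^ke^{-2\theta P'}/P',
\]
where $\Pr(G')$ is the probability of the graph $G'$ under $G_{n,p}$. We sum these weights over all typical $G\in\mathcal K$ with $Z_r(G)\le j$.

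Given $G'$, there are at most $j+1$ choices for $xy$. There are then at most $P'$ choices for the path in (ii), and the cherry in (iii) is determined. Each replacement in (i) is specified by a crossing path of length four from $x$ to $y$ and one of its ends, so (i) can be undone in at most $(2P')^k/k!$ ways. Summing over $k$, the weight arriving at $G'$ is at most $(j+1)\Pr(G')$. The total weight is therefore at most $(j+1)\pi_{j+1}$.

Given $G$ and $xy$, there are $2^kN^{2k+2+r}$ switchings, each with $\Pr(G')\ge p^{2k+3+2r}\Pr(G)$. Let $\psi(u)=e^{-Np^2u}/u$, which is convex and decreasing. The weight leaving $G$ is at least
\[
\Pr(G)\,p(Np^2)^{r-1}\sum_{xy\in\mathcal P}\sigma(xy)\,\psi\big(P(xy)/P_0+D^{-2}\big).
\]
By \eqref{paths}, \eqref{good} and Jensen's inequality, the sum is at least $(1-o(1))|\mathcal P|\,\psi(1+O(D^{-2}))$, which is $(1-o(1))|\mathcal P|e^{-D/2}$. So the weight leaving $G$ is at least $\kappa\Pr(G)$. This proves \eqref{ratio}.
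\end{proof}

Take $r=1$, and let $\mathcal K$ be the whole space. With \eqref{few} and Proposition~\ref{atypical}, and letting $\xi\to0$, this proves the lemma for $f_1$. It also proves it for $f_2$ when $\mu_2>nL^2$, since then $\mu_2\sim\gl$.

So let $\mu=\mu_2\le nL^2$. For $a=0,\xi,2\xi,\dots$, let $\mathcal K_a$ be the event that (T1) holds and $a\le\alpha<a+\xi$. On $\mathcal K_a$ the set $S_1$ has at most $L^{12}$ vertices and meets at least $an$ edges. Hence for $a>0$,
\[
\Pr(\mathcal K_a)\le n^{L^{12}}(eL^{12}p/a)^{an}=e^{-(1-o(1))ah}.
\]
By \eqref{few} and Proposition~\ref{switch}, the typical graphs in $\mathcal K_a$ contribute at most
\[
\exp[-(1-o(1))ah-\kappa+\xi'\mu]+e^{-2\mu}
\]
to $f_2$, for either permitted choice of $r$ and $\kappa$. It remains to choose them so that $ah+\kappa\ge(1-4\xi)\mu$.

If $a>1-3\xi$, take $r=1$ and use $\mu\le\gl+h$. Otherwise take $r=2$. If $\kappa=\mu$ we are done. If not, then $\xi\gl_2\le\mu$, so $\gl=o(\mu)$ and $h\ge(1-o(1))\mu$. Since $\gl_2\ge\mu$, this gives $ah+\kappa\ge(1-2\xi-o(1))\mu$. Summing over the $O(1/\xi)$ values of $a$, and letting $\xi\to0$, completes the proof.\qed

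\section{Remarks}\label{remarks}

\noindent{\bf The range of $p$.}
When $np^2$ is bounded, a positive fraction of the low edges of a fixed bisection are close to other low edges, and we do not expect $\gl$ to give the right answer. At the other end, we have made no attempt to optimize $c$. For $p>n^{-1/2+c}$ we know from \cite{DK} that $f_2\to1$, but we have not determined the rate.

\medskip\noindent{\bf The shape of $f_1$.}
DeMarco and Kahn \cite{DK} raised the possibility that $f_1$, as a function of $p$, has a single local minimum. Since $\gl$ decreases in $p$ once $np^2>1$, Theorem~\ref{main} agrees with this on the logarithmic scale for $n^{-1/2}\ll p\le n^{-1/2+c}$. It does not settle the exact question.

\medskip\noindent{\bf Fluctuations and larger cliques.}
Theorem~\ref{gap} does not determine the fluctuations of $t(G)-b(G)$ when $np^2\le2\log n$. We have also not extended either theorem to larger cliques. Links and the switching of Section~\ref{PU} depend on parity, and both would need replacements for cuts with more than two parts.

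\end{document}
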